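\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sw}{\mathrm{sw}^{\nabla}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{A finite formula for the differential Swan conductor in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12H25; Secondary 11S15, 14F30}
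\keywords{$p$-adic differential equations, Swan conductor, $p$-adic slopes, radii of convergence, local monodromy}

\begin{abstract}
Let $\M$ be a solvable differential module, of any rank, over the Robba ring of a discretely valued $p$-adic field whose residue field need not be perfect. We give a finite formula for the $p$-adic slopes and the differential Swan conductor of $\M$ in terms of its connection matrices. No Frobenius structure and no condition on the exponents are needed. The proof rests on a determinantal formula, with an explicit error term, for all the radii of convergence, and on an explicit annulus on which these radii have no break. It follows that the slopes and the wild local monodromy depend only on an explicit number of $p$-adic digits of the equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

The irregularity of a differential operator over $\mathbb{C}(\!(T)\!)$ can be read from the $T$-adic valuations of its coefficients (cf.\ \cite{Mal}). Its $p$-adic analogue, due to P.~Robba, G.~Christol and Z.~Mebkhout, is defined by a limit: it measures how fast the radii of convergence of the solutions tend to $1$ at the boundary of an annulus (cf.\ \cite{CM3}). R.~Crew, S.~Matsuda and N.~Tsuzuki identified it with the Swan conductor of the local monodromy (cf.\ \cite{Cre}, \cite{Mat}, \cite{Tsu}). For a non perfect residue field K.~Kedlaya defined a \emph{differential Swan conductor} which involves several derivations \cite{Ked07}. It agrees with the arithmetic one, as was shown by B.~Chiarellotto and A.~Pulita in rank one \cite{CP} and by L.~Xiao in general \cite{Xia}.

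These comparison theorems do not tell how to find the conductor of a \emph{given} equation. Chiarellotto and Pulita point out that no formula for the $p$-adic slope in terms of the coefficients is available \cite[\S2.2.3]{CP}, and their proof goes through special equations whose radius has no break. In rank one, formulas are provided by Witt vectors (cf.\ \cite{Pul07}, \cite{Chr}). In higher rank the small radii are visible on the coefficients \cite{You}, and iterated Frobenius push-forward computes the non maximal radii at a given point (cf.\ \cite{Ked10}, \cite{Pul13}). To obtain a slope, however, one must know how close to the boundary the last break can be, and to our knowledge no explicit bound was known. Recently P.~Belvotagi proved that a quasi-unipotent module of bounded rank and ramification has \emph{some} good model on a uniform annulus \cite{Bel}. That result does not say where a given equation becomes isomorphic to this model.

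In this paper we obtain a formula in every rank, in Kedlaya's setting. Let $\M$ be solvable of rank $n$, and let $e$ be the least common multiple of $p-1$ and the absolute ramification index of the field of coefficients. Let $B$ be an integer such that $\M$ is defined for $p^{-1/B}\leq|T|<1$ and has normalized radius at least $1/p$ on the inner circle. Such a $B$ is read from the size of the connection matrices on any one circle. Put $X=(4ne)^{3n^3B}$, and let $\mathcal{Y}_q$ be the matrix with $n$ rows obtained by juxtaposing the Taylor coefficients of order $\leq q$ of the connection. We prove that, for an explicit power $q$ of $p$,
\begin{equation}\label{intro}
\sw(\M)\;=\;\text{the integer nearest to }\ \frac{X}{q}\,\log_p\,\max_{\Delta}|\Delta|,
\end{equation}
where $\Delta$ runs over the $n\times n$ minors of $\mathcal{Y}_q$ and $|\cdot|$ is the Gauss norm for $|T|=p^{-1/X}$. The smaller minors give the individual slopes (Theorem \ref{main}). We deduce a Krasner lemma for the slopes and the wild monodromy, an algorithm which finds an extension killing the wild monodromy, and an explicit annulus of convergence for any Frobenius structure.

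The scope of the result is limited in three ways. Solvability is assumed, and we do not know how to decide it. The constant $X$ must depend on $e$, but we do not claim that its size is optimal. Finally, although the conductor is also recovered from the degree of a dominant monomial of a single minor, this is not an interpretation as the index of a de Rham complex.

\subsection*{Plan of the article:}
Section \ref{S1} fixes the notation and states the results that we quote.

In section \ref{S2} we express all the radii of an arbitrary, not necessarily solvable, module by the minors of $\mathcal{Y}_q$, with an explicit error $O(q^{-1}\log q)$ (Theorem \ref{minors}). Measuring irregularity by the growth of a lattice is an idea of R.~G\'erard and A.~Levelt in the formal case \cite{GL}. For the small $p$-adic radii, see also \cite[\S6.7]{Ked10}.

In section \ref{S3} we show that a solvable module has no break beyond an explicit radius (Theorem \ref{annulus}). The antecedents of G.~Christol and B.~Dwork bound the denominator of the constant term of each affine piece of the logarithm of a radius, and this prevents two consecutive breaks from being too far apart.

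In section \ref{S4} we combine the two results, prove \eqref{intro}, and give the applications.

\section{Generalities and notation}\label{S1}

\subsection{Rings and derivations}
Let $L$ be a complete \emph{discretely} valued field of characteristic $0$, with residue field $k$ of characteristic $p$. We normalize $|p|=p^{-1}$, write $\log$ for $\log_p$, and put $v=-\log|\cdot|$. With $e$ as in the introduction, the group $\frac1e\Z$ contains $v(L^\times)$ and $\frac1{p-1}$.

\begin{hypothesis}
We are given $r\geq0$ commuting derivations $\partial_1,\dots,\partial_r$ of $L$ and elements $u_1,\dots,u_r$ of norm $1$, such that $\partial_i(u_j)=\delta_{ij}$ and all the operators $\partial_j^a/a!$ have norm $\leq1$.
\end{hypothesis}

This holds for the fields of \cite{Ked07} and \cite{CP}, where the $u_j$ lift a $p$-basis of $k$. The case $r=0$ is that of ordinary differential equations.

For $x>0$ let $|\cdot|_x$ be the Gauss norm with $|T|_x=p^{-x}$, and let $\F_x$ be the completion of $L(T)$ for it. Then $v(\F_x^\times)\subseteq\frac1e\Z+\Z x$, and $\F_x$ is discretely valued if $x\in\Q$. The norm of a matrix is the maximum of the norms of its entries. We put $u_0=T$, $\partial_0=d/dT$, and for $0\leq j\leq r$
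\[
\theta_j:=u_j\partial_j,\qquad D_{j,a}:=\binom{\theta_j}{a}=\frac{u_j^a\partial_j^a}{a!}.
\]
The $\theta_j$ commute, and the $D_{j,a}$ have norm $\leq1$ on $\F_x$. In the language of \cite{KX}, the $\partial_j$ are of \emph{rational type}.

\subsection{Radii, slopes and the differential Swan conductor}
A \emph{$\nabla$-module} is a finite free module with commuting actions of $\partial_0,\dots,\partial_r$ satisfying the Leibniz rule. For a $\nabla$-module $V\neq0$ over $\F_x$, equipped with any norm, we set
\[
t_j(V):=\lim_{a\to\infty}\tfrac1a\log|D_{j,a}|_V\;\geq0,\qquad t(V):=\max_j t_j(V).
\]
Thus $p^{-t(V)}$ is the normalized generic radius of convergence, which is denoted by $T(V,p^{-x})$ in \cite{CP}.

In the whole paper $\M$ is a $\nabla$-module of rank $n$ over the ring of Laurent series converging for $p^{-x_0}\leq|T|<1$. Every $\nabla$-module over the Robba ring $\R_L$ comes from such an $\M$. For $0<x\leq x_0$ we denote by
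\[
f_1(x)\geq\dots\geq f_n(x)\geq0
\]
the numbers $t(V)$, where $V$ runs over the Jordan--H\"older factors of $\M_x:=\M\otimes\F_x$ and is counted $\dim V$ times. We put $F_i:=f_1+\dots+f_i$.

\begin{definition}[\cite{CM3}, \cite{Ked07}]
The module $\M$ is \emph{solvable} if $f_1(x)\to0$ as $x\to0$. In this case $f_i(x)=\beta_ix$ for $x$ small enough. The $\beta_i$ are the \emph{slopes} of $\M$, and $\sw(\M):=\beta_1+\dots+\beta_n$ is its \emph{differential Swan conductor}.
\end{definition}

\subsection{Known results}

\begin{proposition}[{\cite[\S\S1.2--1.5]{KX}}, after \cite{CD}]\label{known}
Let $\F=\F_x$ and $0\leq j\leq r$.
\begin{enumerate}
\item A $\nabla$-module over $\F$ is a direct sum $\bigoplus_sV_s$, where every non zero subquotient $W$ of $V_s$ has $t(W)=s$. The invariant $t$ of a module is the maximum of those of its Jordan--H\"older factors. Moreover $t(V^\vee)=t(V)$ and $t(V\otimes W)\leq\max(t(V),t(W))$.
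\item There are complete subfields $\F=\F^{(0)}\supset\F^{(1)}\supset\cdots$, stable under $\theta_j$, with $[\F:\F^{(H)}]=p^H$, such that the operators $\binom{p^{-H}\theta_j}{a}$ have norm $\leq1$ on $\F^{(H)}$.
\item Let $W$ be a differential module over $(\F^{(H)},p^{-H}\theta_j)$, and define $t(W)$ by means of this single derivation. If $t(W)<\frac1{p-1}$, then $W$ comes by scalar extension from a module $W'$ over $\F^{(H+1)}$ with $t(W')=p\,t(W)$. If $t(W)>\frac1{p-1}$, then $t(W)-\frac1{p-1}$ is given by the Newton polygon of a cyclic operator, and so lies in $\frac1mv(\F^\times)$ for some $m\leq\dim W$.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 2.4.4]{KX}}]\label{variation}
On every compact subinterval of $]0,x_0]$ the $f_i$ are continuous and piecewise affine, with slopes in $\bigcup_{m=1}^n\frac1m\Z$. The $F_i$ are convex, and the slopes of $F_n$ are integers.
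\end{theorem}

\begin{theorem}[Dwork--Robba \cite{DR}, {\cite[Ch.~IV, \S3]{DGS}}]\label{DwRo}
Let $Y(Z)$ be an $m\times m$ matrix which is analytic and invertible on a $p$-adic disk $|Z|<R$. Put $A_a:=Y^{-1}d^aY/dZ^a$, and assume that $A_1$ is bounded. Then, for the supremum norm on the disk and all $a\geq1$,
\[
R^a\,\|A_a/a!\|\;\leq\;a^{m-1}\max_{0\leq i<m}R^i\|A_i\|.
\]
\end{theorem}

\subsection{Taylor matrices and lattices}\label{lattices}
We fix a basis $\e$ of $\M$, written as a row, and define matrices $G_j$ and $Y_{j,a}$ by $\theta_j\e=\e G_j$ and $D_{j,a}\e=\e Y_{j,a}$. Explicitly,
\begin{equation}\label{recursion}
Y_{j,0}=\mathrm{Id},\qquad (a+1)\,Y_{j,a+1}=\theta_j(Y_{j,a})+(G_j-a)Y_{j,a}.
\end{equation}
The function
\[
\gamma(x):=\log\max(1,|G_0|_x,\dots,|G_r|_x)
\]
is convex. For the norm in which $\e$ is orthonormal, each $\theta_j$ has norm $\leq p^{\gamma(x)}$ on $\M_x$. Hence
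\begin{equation}\label{trivialbound}
|a!\,D_{j,a}|_{\M_x}\leq p^{a\gamma(x)},\qquad f_1(x)\leq\gamma(x)+\tfrac1{p-1}.
\end{equation}

\begin{definition}
Let $\mathcal{Y}_q$ be the matrix with $n$ rows obtained by juxtaposing the $Y_{j,a}$ for $0\leq j\leq r$ and $0\leq a\leq q$. We set $w_0:=0$ and
\[
w_i(q,x):=\log\max\{\,|\Delta|_x\ :\ \Delta\text{ is an }i\times i\text{ minor of }\mathcal{Y}_q\,\}.
\]
\end{definition}

Fix $j$ and write $D_a=D_{j,a}$. For $g\in\F_x$ and $y$ in a $\nabla$-module over $\F_x$ one has
\begin{align}
D_a(gy)&=\textstyle\sum_{b\leq a}D_{a-b}(g)\,D_b(y),\label{L1}\\
g\,D_a(y)&=\textstyle\sum_{b\leq a}D_b(g_b\,y)\quad\text{for some }g_b\text{ with }|g_b|\leq|g|,\label{L2}\\
D_aD_b&\in\textstyle\sum_{c\leq a+b}\Z\,D_c.\label{L3}
\end{align}
The first formula is the Leibniz rule, and the second follows from it by induction on $a$. The third holds because the binomial polynomials form a basis of the integer valued polynomials.

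Suppose that $x\in\Q$, and let $\OO$ be the valuation ring of $\F_x$. If $\Lambda$ is an $\OO$-lattice, \eqref{L1} and \eqref{L2} show that the additive group
\[
\Lambda_{j,N}:=\textstyle\sum_{a\leq N}D_{j,a}\Lambda
\]
is the lattice generated by the images of a basis of $\Lambda$ under the $D_{j,a}$, $a\leq N$. We put $\Lambda[q]:=\sum_j\Lambda_{j,q}$. We denote by $\ell$ the length of $\OO$-modules, normalized by $\ell(\OO/p)=1$.

If $\Lambda$ is spanned by $\e$, then $\Lambda[q]$ is spanned by the columns of $\mathcal{Y}_q$. Write $\Lambda[q]/\Lambda$ as a sum of cyclic modules of lengths $d_1\geq\dots\geq d_n\geq0$. By the theory of elementary divisors,
\begin{equation}\label{smith}
w_i(q,x)=d_1+\dots+d_i.
\end{equation}

\section{Radii of convergence and minors of the Taylor matrices}\label{S2}

Here $\M$ need not be solvable. We shall prove the following effective Cauchy--Hadamard formula for the whole family of radii.

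\begin{theorem}\label{minors}
Let $q=p^h$, $0<x\leq x_0$ and $\gamma\geq\gamma(x)$. Put $E:=(n-1)(h+\gamma)$. Then for $1\leq i\leq n$
\[
-\frac{i}{p-1}\;\leq\;w_i(q,x)-q\,F_i(x)\;\leq\;iE.
\]
\end{theorem}

It is enough to treat $\gamma=\gamma(x)$, and then all the terms are continuous in $x$. We therefore assume in the rest of this section that $x\in\Q$, and we write $\F=\F_x$.

\subsection{An upper bound for the Taylor coefficients}
Let $V$ be a $\nabla$-module over $\F$ with a basis. Fix $j$, drop it from the notation, and put $Y(Z):=\sum_aY_aZ^a$. The map $\tau(g):=\sum_aD_a(g)Z^a$ is a ring homomorphism $\F\to\F[\![Z]\!]$. On any disk $|Z|<R\leq1$ the supremum norm of $\tau(g)$ is $|g|$. From \eqref{L1} and $\theta D_a=(a+1)D_{a+1}+aD_a$ one obtains
\begin{equation}\label{ode}
\frac{(1+Z)^a}{a!}\,\frac{d^aY}{dZ^a}=Y\,\tau(Y_a),\qquad\text{in particular}\qquad(1+Z)\frac{dY}{dZ}=Y\,\tau(G).
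\end{equation}

\begin{lemma}\label{upper}
Assume that $\dim V\leq n$, $t(V)\leq t$ and $|G|\leq p^\gamma$. Then for $0\leq a\leq q$ the coefficients of $Z^a$ in $Y$ and in $Y^{-1}$ have norm at most $p^{at+E}$.
\end{lemma}

\begin{proof}
The matrix $Y^{-1}$ is the transpose of the Taylor matrix of $V^\vee$, which satisfies the same hypotheses. So it is enough to treat $Y$, and $Y$ is analytic and invertible for $|Z|<R:=p^{-t}$. In the notation of Theorem \ref{DwRo}, formula \eqref{ode} gives $\|A_a\|=|a!\,Y_a|$, which is at most $p^{a\gamma}$. That theorem then yields $R^a|Y_a|\leq a^{n-1}p^{(n-1)\gamma}\leq p^E$ for $1\leq a\leq q$. The case $a=0$ is trivial.
\end{proof}

\subsection{Growth of lattices in an irreducible module}
In this subsection $V$ is an irreducible $\nabla$-module over $\F$ of dimension $m$, with $t:=t(V)>0$. We choose $j$ with $t_j(V)=t$ and drop it from the notation. Let $\Lambda$ be any lattice of $V$, and let $|\cdot|$ be the corresponding norm.

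The first lemma is qualitative. The seminorm in its proof is of the kind used by Dwork and Robba to separate the radii of a differential operator (cf.\ \cite{Rob}).

\begin{lemma}\label{growth}
Let $0\leq s<t$. There exists $N_0$ such that $\ell(\Lambda_N/\Lambda)\geq ms(N-N_0)$ for all $N$.
\end{lemma}

\begin{proof}
For $y\in V$ let $\nu(y)$ be the infimum of $\max_ap^{sa}|y_a|$ over all finite expressions $y=\sum_aD_a(y_a)$. By \eqref{L2} this is an $\F$-seminorm, and by \eqref{L3} one has $\nu(D_by)\leq p^{sb}\nu(y)$. If $\nu$ were a norm, it would be equivalent to $|\cdot|$, and we would get $t\leq s$. So its kernel is not zero. This kernel is stable under every $\theta_i$, because $\theta_i$ is bounded and commutes with the $D_a$. Since $V$ is irreducible, $\nu=0$.

Let $\mathfrak{a}_a:=\{g\in\F:|g|<p^{-sa}\}$. We apply the vanishing of $\nu$ to a basis of $\Lambda$. In view of \eqref{L1}, we find $N_0$ with $\Lambda\subseteq\sum_{a\leq N_0}\mathfrak{a}_a\Lambda_a$. By \eqref{L1} and \eqref{L3} it follows that
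\[
\Lambda_N\subseteq\textstyle\sum_{a\leq N_0}\mathfrak{a}_a\Lambda_{N+a}\qquad\text{for all }N.
\]
For a linear form $\lambda\neq0$ on $V$, let $\|\lambda\|_N$ be the maximum of $|\lambda|$ on $\Lambda_N$. The inclusion shows that for each $N$ there is $a\leq N_0$ with $\|\lambda\|_{N+a}>p^{sa}\|\lambda\|_N$, and necessarily $a\geq1$. We iterate this from $N=0$. Since $\|\lambda\|_N$ is non decreasing in $N$, we get $\|\lambda\|_N\geq p^{s(N-N_0)}\|\lambda\|_0$ for all $N$.

Now take for $\lambda$ the coordinate forms of a basis adapted to $\Lambda\subseteq\Lambda_N$. We see that each of the $m$ cyclic factors of $\Lambda_N/\Lambda$ has length at least $s(N-N_0)$.
\end{proof}

We have no control on $N_0$. The next lemma removes it when $N$ is a power of $p$.

\begin{lemma}\label{lower}
For every power $q$ of $p$ one has $\ell(\Lambda_q/\Lambda)\geq m\bigl(qt-\frac1{p-1}\bigr)$.
\end{lemma}

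\begin{proof}
Put $A:=D_q$ and $S_i:=\Lambda+A\Lambda+\dots+A^i\Lambda$, a sum of $\Z_p$-modules.

For $b<q$ the operator $\binom AiD_b$ is an integer valued polynomial in $\theta$ of degree $iq+b$. Its leading coefficient $(i!\,q!^{\,i}\,b!)^{-1}$ has the same valuation as $((iq+b)!)^{-1}$, because $q$ is a power of $p$. Hence each $D_a$ is a $\Z_p$-linear combination of the $\binom AiD_b$ with $iq+b\leq a$. Choose an integer $c\geq0$ with $\Lambda_{q-1}\subseteq p^{-c}\Lambda$. Then for every $K\geq1$
\begin{equation}\label{incl}
\Lambda_{Kq}\;\subseteq\;\frac{1}{p^c\,K!}\,S_K.
\end{equation}

Fix $K$. The operator $A$ is not $\OO$-linear, so we pass to the valuation ring $\OO'$ of the field $\F^{(H)}$ of Proposition \ref{known}, with $H$ large. For $g\in\OO'$ the commutator $[\theta,g]=\theta(g)$ has norm $\leq p^{-H}$. The operators $A,\dots,A^K$ are fixed polynomials in the bounded operator $\theta$, and $S_K$ is bounded. So for $H$ large enough
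\[
[A^i,g]\,S_K\subseteq\Lambda\qquad\text{for all }g\in\OO'\text{ and }i\leq K.
\]
Consequently $S_0,\dots,S_K$ are $\OO'$-modules, and $A$ induces $\OO'$-linear surjections
\[
S_i/S_{i-1}\longrightarrow S_{i+1}/S_i\qquad(1\leq i<K).
\]
The ring $\OO$ is finite over $\OO'$, so the length over $\OO'$, suitably normalized, extends $\ell$. We obtain
\[
\ell(S_K/\Lambda)\leq K\,\ell(S_1/\Lambda)\leq K\,\ell(\Lambda_q/\Lambda).
\]
We combine this with \eqref{incl}, Lemma \ref{growth} and $v(K!)\leq\frac K{p-1}$:
\[
ms(Kq-N_0)\;\leq\;\ell(\Lambda_{Kq}/\Lambda)\;\leq\;K\,\ell(\Lambda_q/\Lambda)+m\Bigl(c+\frac K{p-1}\Bigr).
\]
It remains to divide by $K$, and to let $K\to\infty$ and then $s\to t$.
\end{proof}

\subsection{Proof of Theorem \ref{minors}}
Let $\Lambda$ be the lattice spanned by $\e$. By Proposition \ref{known}(1) there is a Jordan--H\"older series $0=V_0\subset V_1\subset\cdots$ of $\M_x$ along which $t(V_l/V_{l-1})$ is non increasing. By \eqref{smith}, $w_i$ depends only on $\Lambda$. The same is true of $\gamma(x)$, since $p^{\gamma(x)}$ is the maximum of $1$ and the operator norms of the $\theta_j$. We may therefore replace $\e$ by a basis of $\Lambda$ adapted to this series.

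\emph{Upper bound.} Let $\dim V_{l-1}<\iota\leq\dim V_l$. The $\iota$-th coordinate form factors through $\M_x/V_{l-1}$. This quotient has $t=f_\iota(x)$, and its connection matrices are blocks of the $G_j$. By Lemma \ref{upper}, the entries of the $\iota$-th row of $\mathcal{Y}_q$ have norm at most $p^{qf_\iota(x)+E}$. Hence every $i\times i$ minor has norm at most $p^{qF_i(x)+iE}$.

\emph{Lower bound.} Suppose first that $i=\dim V_l$. Then $(\Lambda[q]\cap V_l)/(\Lambda\cap V_l)$ is a submodule of $\Lambda[q]/\Lambda$ generated by $i$ elements, so its length is at most $d_1+\dots+d_i=w_i$. This length is also equal to
\[
\textstyle\sum_{l'\leq l}\ell\bigl(\mathrm{gr}_{l'}(\Lambda[q])/\mathrm{gr}_{l'}\Lambda\bigr),
\]
where $\mathrm{gr}_{l'}$ denotes the induced lattice in $V_{l'}/V_{l'-1}$. One has $\mathrm{gr}_{l'}(\Lambda[q])\supseteq(\mathrm{gr}_{l'}\Lambda)_{j,q}$ for every $j$. Lemma \ref{lower}, whose conclusion is trivial when $t=0$, therefore gives $w_i\geq qF_i(x)-\frac i{p-1}$.

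As a function of $i$, the right hand side is affine between two consecutive values of $\dim V_l$, while $w_i$ is concave by \eqref{smith}. So the inequality holds for all $i$.\qed

\subsection{Perturbation of the connection}

\begin{proposition}\label{perturb}
Let $x\in\Q$, and let $q$ and $E$ be as in Theorem \ref{minors}. Let $\widetilde G_j$ be matrices over $\F_x$ such that
\[
|\widetilde G_j-G_j|_x<p^{-(h+3E+qf_1(x))}\qquad(0\leq j\leq r),
\]
and define $\widetilde Y_{j,a}$ from $\widetilde G_j$ by \eqref{recursion}. Then the numbers $w_i(q,x)$ are the same for $(\widetilde G_j)_j$ and for $(G_j)_j$.
\end{proposition}

\begin{proof}
Fix $j$, and put $t:=f_1(x)$ and $\delta:=|\widetilde G-G|_x$. We work modulo $Z^{q+1}$, with the submultiplicative norm $\|\sum C_aZ^a\|:=\max_{a\leq q}|C_a|p^{-at}$. By \eqref{ode}, the matrix $U:=\widetilde YY^{-1}$ satisfies $U(0)=\mathrm{Id}$ and
\[
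\frac{dU}{dZ}=U\,Y\,\frac{\tau(\widetilde G-G)}{1+Z}\,Y^{-1}.
\]
By Lemma \ref{upper} one has $\|Y\|,\|Y^{-1}\|\leq p^E$. Since $|1/a|\leq p^h$ for $1\leq a\leq q$, integration gives $\|U-\mathrm{Id}\|\leq p^{h+2E}\delta\,\|U\|$. As $p^{h+2E}\delta<1$, this forces $\|U\|=1$. Hence
\[
\|\widetilde Y-Y\|\leq p^{h+3E}\delta<p^{-qt},
\]
so that $|\widetilde Y_a-Y_a|<1$ for $a\leq q$. The columns of $\widetilde{\mathcal{Y}}_q$ and of $\mathcal{Y}_q$ thus agree modulo $\Lambda$, and both families contain a basis of $\Lambda$. They span the same lattice, and we conclude by \eqref{smith}.
\end{proof}

\section{Localization of the last break}\label{S3}

\begin{definition}
Let $\M$ be solvable. An integer $B\geq1/x_0$ is a \emph{bound} for $\M$ if $f_1(1/B)\leq1$.
\end{definition}

Since $f_1$ is convex and tends to $0$ at $0$, the ratio $f_1(x)/x$ is non decreasing. So a bound satisfies $f_1(x)\leq Bx$ for $x\leq1/B$. By \eqref{trivialbound}, every integer
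\begin{equation}\label{Bexplicit}
B\geq(\gamma(x_0)+1)/x_0
\end{equation}
is a bound. This section contains the proof of the following theorem.

\begin{theorem}\label{annulus}
Let $\M$ be solvable of rank $n$, with bound $B$. Then for all $i$
\[
f_i(x)=\beta_i\,x\qquad\text{whenever}\qquad0<x\leq2\,(4ne)^{-3n^3B}.
\]
\end{theorem}

\subsection{A lemma on denominators}

\begin{lemma}\label{denominators}
Suppose that $f_i(x)=sx-c$ on an interval $[z',z]$ with $z'<z$, and that $c>0$ and $f_i(z)>0$. Then
\[
c\;\geq\;\frac{1}{ne}\,\min\Bigl(1,\frac{f_i(z)}2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $0<\eta<f_i(z)$, and let $x\in[z',z]$ be such that $t:=f_i(x)\geq\eta$. One has $t=t_j(V)$ for some $j$ and some Jordan--H\"older factor $V$ of $\M_x$. Let $H\geq0$ be the least integer with $p^Ht\geq\frac1{p-1}$. Then $p^H\leq\max(1,2/\eta)$.

We apply the first part of Proposition \ref{known}(3) $H$ times, and obtain a module $W$ over $\F^{(H)}$, of dimension $\leq n$, with $t(W)=p^Ht$. Either $t(W)=\frac1{p-1}$, or the second part applies. In both cases there is $m\leq n$ with
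\[
m\,p^H(sx-c)\in\tfrac1e\Z+\Z x.
\]
Thus $sx-c=bx-a$, where $b\in\Q$ and $a\in\frac1{mep^H}\Z$.

There are uncountably many such $x$, and only countably many pairs $(a,b)$. Two distinct values of $x$ therefore give the same pair, and for this pair $c=a$. Since $c>0$, we get $c\geq(mep^H)^{-1}\geq\min(1,\eta/2)/(ne)$. Finally let $\eta\to f_i(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{annulus}}
Put $J:=Bn(n+1)$. We treat the functions $f_i$ one after the other.

\begin{lemma}\label{step}
Let $0<y\leq1/B$, and assume that $f_1,\dots,f_{i-1}$ are linear on $]0,y]$. Then $f_i$ is linear on $]0,\frac y2(4ne)^{-J}]$.
\end{lemma}

\begin{proof}
On $]0,y]$ the function $f_i=F_i-F_{i-1}$ is convex, and $0\leq f_i(x)\leq Bx$. So its slopes on $]0,y/2[$ lie in $[0,2B]$. By Theorem \ref{variation} they take at most $\sum_{m\leq n}2Bm=J$ positive values. Hence $f_i$ has at most $J$ breaks $z_1>z_2>\cdots$ in $]0,y/2[$. Put $z_0:=y/2$. It is enough to prove that
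\begin{equation}\label{gap}
z_l\geq\frac{z_{l-1}}{4ne}\qquad\text{for every break }z_l.
\end{equation}

We may assume that $z_l<z_{l-1}/2$. Write $f_i(x)=sx-c$ on $[z_l,z_{l-1}]$. The slopes on $]0,z_l[$ lie in $[0,s[$, and $f_i$ tends to $0$ at $0$. So $s>0$ and $f_i(z_l)<sz_l$, that is $c>0$. Moreover
\[
f_i(z_{l-1})\geq s\,(z_{l-1}-z_l)\geq\frac{s\,z_{l-1}}2,\qquad s\,z_{l-1}\leq2B\cdot\frac y2\leq1.
\]
Lemma \ref{denominators} now gives $c\geq s\,z_{l-1}/(4ne)$. On the other hand $f_i(z_l)\geq0$ means that $z_l\geq c/s$. This proves \eqref{gap}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{annulus}]
We apply Lemma \ref{step} $n$ times, starting from $y=1/B$. All the $f_i$ are then linear for $x\leq B^{-1}2^{-n}(4ne)^{-nJ}$. The theorem follows, because $nJ\leq2n^3B$ and $2^{n+1}B\leq4^{nB}\leq(4ne)^{n^3B}$.
\end{proof}

\begin{remark}
The dependence on $e$ cannot be removed. Let $\pi^{p-1}=-p$ and $v(\lambda)=1/e$, with $\pi,\lambda\in L$, and take $r=0$. The equations satisfied by $\exp(\pi T^{-1})$ and $\exp(\pi\lambda T^{-p-1})$ have $f_1(x)=x$ and $f_1(x)=\max(0,(p+1)x-1/e)$ respectively. Their tensor product has $f_1(x)=\max(x,(p+1)x-1/e)$. It is solvable with bound $p+1$, and it has a break at $x=1/(pe)$. In particular Theorem \ref{annulus} has no analogue over $\mathbb{C}_p$ with a constant depending only on $p$, $n$ and $B$.
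\end{remark}

\section{Explicit computation of the differential Swan conductor}\label{S4}

We can now state and prove the formula.

\begin{theorem}\label{main}
Let $\M$ be solvable of rank $n$, with bound $B$. Let $X\geq(4ne)^{3n^3B}$ be an integer, and put $x:=1/X$. Let $\gamma\geq\max(\gamma(x/2),\gamma(2x))$, and let $q=p^h$, with $h\geq1$, satisfy
\[
q>4n^4(h+\gamma)X.
\]
Write $w_i=w_i(q,x)$. Then:
\begin{enumerate}
\item $\sw(\M)$ is the integer nearest to $\frac Xq\,w_n$.
\item $\beta_i$ is the fraction with denominator $\leq n$ nearest to $\frac Xq(w_i-w_{i-1})$.
\item Let $\Delta=\sum_\nu c_\nu T^\nu$ be an $n\times n$ minor of $\mathcal{Y}_q$ for which $|\Delta|_x$ is maximal, and let $\nu$ be such that $|c_\nu T^\nu|_x=|\Delta|_x$. Then $\sw(\M)$ is the integer nearest to $-\nu/q$.
\end{enumerate}
For {\rm(1)} and {\rm(2)} it suffices that $\gamma\geq\gamma(x)$.
\end{theorem}

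\begin{proof}
Let $E=(n-1)(h+\gamma)$ and $\varepsilon:=n(E+1)X/q$. Since $E+1\leq n(h+\gamma)$, one has $\varepsilon<1/(4n^2)$. By Theorem \ref{annulus}, $F_i(y)=(\beta_1+\dots+\beta_i)\,y$ for $y\leq2x$. Theorem \ref{minors} therefore gives
\[
\Bigl|\tfrac Xq\,w_n-\sw(\M)\Bigr|\leq\varepsilon,\qquad\Bigl|\tfrac Xq(w_i-w_{i-1})-\beta_i\Bigr|\leq\varepsilon.
\]
By Theorem \ref{variation}, $\sw(\M)$ is an integer and $\beta_i$ has denominator $\leq n$. Two distinct fractions of this kind differ by at least $1/n^2$. This proves (1) and (2).

For (3), consider the affine function
\[
\phi(y):=\log|c_\nu T^\nu|_y-q\,\sw(\M)\,y,
\]
whose slope is $-\nu-q\,\sw(\M)$. One has $\log|c_\nu T^\nu|_y\leq w_n(q,y)$, with equality at $y=x$. Theorem \ref{minors} thus gives $\phi(x)\geq-n$, $\phi(x/2)\leq nE$ and $\phi(2x)\leq nE$. So the slope of $\phi$ is at most $2n(E+1)X$ in absolute value. In other words $|\nu/q+\sw(\M)|\leq2\varepsilon<\frac12$.
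\end{proof}

\begin{remark}
Let $V$ be a representation with finite local monodromy of the Galois group of $k(\!(t)\!)$, and let $\mathrm{D}^\dagger(V)$ be the module attached to it in \cite{Ked07}. By \cite{Xia}, Theorem \ref{main} computes the logarithmic Abbes--Saito breaks and the arithmetic Swan conductor of $V$, starting from any basis of $\mathrm{D}^\dagger(V)\otimes\R_L$.
\end{remark}

\subsection{A Krasner lemma for differential equations}

\begin{theorem}\label{krasner}
Let $\M$ and $\M'$ be solvable of rank $n$, with a common bound $B$ and with connection matrices $G_j$ and $G'_j$. Choose $X$, $x$, $\gamma$ and $q=p^h$ for $\M$ as in Theorem \ref{main}, but with $n^2$ in place of $n$. Assume that for all $j$
\[
|G_j-G'_j|_x\leq p^{-N},\qquad\text{where }N:=3n^2(h+\gamma)+Bq/X.
\]
\begin{enumerate}
\item $\M$ and $\M'$ have the same slopes.
\item Suppose moreover that $k$ is perfect, $r=0$ and both modules are quasi-unipotent over $\R_L$, or that both come from representations by $\mathrm{D}^\dagger$. Then their local monodromy representations have isomorphic restrictions to the wild inertia group.
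\end{enumerate}
\end{theorem}

\begin{proof}
The modules $\End(\M)$, $\Hom(\M,\M')$ and $\End(\M')$ have rank $n^2$. By Proposition \ref{known}(1) they are solvable with bound $B$, so they satisfy $qf_1(x)\leq Bq/X$. In the natural bases, and for the norm $|\cdot|_x$, their connection matrices are bounded by $p^\gamma$ and differ from each other by at most $p^{-N}$. Since
\[
N>h+3(n^2-1)(h+\gamma)+Bq/X,
\]
Proposition \ref{perturb} shows that the three modules have the same $w_i(q,x)$. By Theorem \ref{main}(2) they have the same slopes. The same argument applied to $\M$ and $\M'$ proves (1).

Let $\chi$ and $\chi'$ be the characters of the two monodromy representations on a common finite quotient of the wild inertia group. The multiplicity of the slope $0$ in a module is the dimension of the invariants of wild inertia in the corresponding representation (cf.\ \cite[\S5.4]{Ked05} in the first case and \cite{Xia} in the second). Hence $\langle\chi,\chi\rangle=\langle\chi,\chi'\rangle=\langle\chi',\chi'\rangle$. It follows that $\langle\chi-\chi',\chi-\chi'\rangle=0$, so $\chi=\chi'$.
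\end{proof}

\begin{remark}
Although $q$ is very large, the precision $N$ is not. If $X$ and $h$ are chosen minimal, then $q\leq4pn^8(h+\gamma)X$, and so $N\leq7pn^8B(h+\gamma)$. This is bounded by a polynomial in $p$, $n$, $B$, $\gamma$ and $\log e$.
\end{remark}

\subsection{Effective local monodromy}
In this subsection $r=0$. A \emph{Frobenius structure} on $\M$ is a horizontal isomorphism $\varphi^*\M\to\M$ over $\R_L$, where $\varphi(T)=T^{p^a}$ and $\varphi$ acts on $L$ by an isometric lifting of the $p^a$-th power map. A module with a Frobenius structure is solvable.

\begin{corollary}
Let $L$ be the completion of a number field $L_0$ at a place above $p$, and let $\M$ be given by a matrix with entries in $L_0(T)$.
\begin{enumerate}
\item If $\M$ is solvable, its slopes and its irregularity are obtained by a finite computation.
\item If $\M$ admits a Frobenius structure, which need not be given, a finite computation produces a finite separable extension of $k(\!(t)\!)$ over which the local monodromy of $\M$ is tame.
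\end{enumerate}
\end{corollary}

\begin{proof}
The poles of the matrix provide a rational $x_0$. Then \eqref{Bexplicit}, \eqref{recursion} and Theorem \ref{main} involve only finitely many rational functions and finitely many Gauss norms. This gives (1).

By Hensel's lemma, every finite separable extension of $k(\!(t)\!)$ is isomorphic to one of the form $k'(\!(z)\!)$ with $t=\bar g(z)$, where $k'/k$ is finite and $\bar g\in zk'[z]$ has non zero derivative. Enumerate these pairs $(k',\bar g)$, and lift $\bar g$ to a polynomial $g$ with Teichm\"uller coefficients. The substitution $T=g(Z)$ defines the corresponding extension of Robba rings. The pull-back of $\M$ is again solvable, with a rational matrix over a number field, so (1) decides whether its irregularity is zero. By the local monodromy theorem (cf.\ \cite{And}, \cite{Meb}, \cite{Ked04}) this happens for some pair.
\end{proof}

Convergence bounds for Frobenius structures near a single regular singularity are given in \cite{KT}. The following statement makes no assumption on the singularities.

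\begin{corollary}
If $\M$ has bound $B$, the matrix of any Frobenius structure on $\M$ converges on the annulus
\[
0<v(T)<2\,(4n^2e)^{-3n^6p^aB}.
\]
\end{corollary}

\begin{proof}
Pull-back by Frobenius does not decrease the normalized radius \cite[Lemma 10.3.2]{Ked10}. So $\mathrm{N}:=\Hom(\varphi^*\M,\M)$ is solvable of rank $n^2$, with bound $p^aB$. By Theorem \ref{annulus} its functions $f_i$ are linear on the stated annulus. By \cite[Theorem 12.4.2]{Ked10} it splits there as $\mathrm{N}_0\oplus\mathrm{N}_+$, where the $f_i$ vanish on $\mathrm{N}_0$ and are positive on $\mathrm{N}_+$.

A horizontal section of $\mathrm{N}$ over $\R_L$ lies in $\mathrm{N}_0\otimes\R_L$. The latter has a Frobenius structure, hence rational exponents. By the $p$-adic Fuchs theorem (cf.\ \cite{CM2}, \cite[Ch.~13]{Ked10}), $\mathrm{N}_0$ has a basis on the whole annulus in which $\theta_0$ acts by a constant matrix $C$. In this basis a horizontal section $\sum_iy_iT^i$ satisfies $(C+i)y_i=0$ for all $i$. It is therefore a Laurent polynomial, and it extends to the whole annulus.
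\end{proof}

\end{document}
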